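\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathcal{G}^{\mathbb{C}}_{m,n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\len}{\operatorname{len}}

\begin{document}

\title{Great antipodal sets of symmetric $R$-spaces as smallest designs: a classification}
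\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kurihara and Okuda characterized the great antipodal sets of a complex Grassmannian as the smallest designs for a certain set of harmonic indices. We prove that a symmetric $R$-space admits such a characterization if and only if its root system is simply laced. For the Grassmannian of $m$-planes in $\C^n$ we also find every index for which a great antipodal set is a design, and we show that for $n\ge 6m$ one index can replace $m-1$ of those used by Kurihara and Okuda.
\end{abstract}

\section{Introduction}

This paper determines the symmetric $R$-spaces on which great antipodal sets can be recognized as designs of the smallest cardinality (Theorem~\ref{thm:A}), and sharpens this description on complex Grassmannians (Theorems~\ref{thm:B} and~\ref{thm:C}).

The harmonic analysis of designs began with the work of Delsarte~\cite{Del} on association schemes. It was carried over to spheres by Delsarte--Goethals--Seidel~\cite{DGS} and to projective spaces by Hoggar~\cite{Hog}. In higher rank, designs on real Grassmannians were treated by Bachoc--Coulangeon--Nebe~\cite{BCN}, and designs on complex Grassmannians by Roy~\cite{Roy}.

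Antipodal sets of a compact symmetric space were introduced by Chen--Nagano~\cite{CN}, and those of the largest cardinality are called great. On a symmetric $R$-space all great antipodal sets are congruent \cite{San,TT}. On a sphere or a projective space they are the smallest $1$-designs. Kurihara--Okuda~\cite{KO} found an analogue for the Grassmannian $\Gr$ of $m$-planes in $\C^n$, $n\ge 2m$, whose harmonic spaces are indexed by the partitions with at most $m$ parts. With
\begin{equation}\label{eq:EF}
\cE=\{(1^j)\mid 0\le j\le m\},\qquad \cF=\{(2,1^{j-1})\mid 2\le j\le m\},
\end{equation}
they proved that the smallest $\cE\cup\cF$-designs are exactly the great antipodal sets. Okuda~\cite{Oku} later discussed this subject in terms of cubature formulas. On $U(n)$, Kurihara~\cite{Kur} studied the indices for which a great antipodal set is a design. Chen~\cite{Chen} surveys these works. We know of no earlier characterization on a space of higher rank other than $\Gr$.

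Let us say that a set $\cT$ of harmonic indices is \emph{characterizing} if the smallest $\cT$-designs are exactly the great antipodal sets. We consider two questions.
\begin{description}
\item[(Q1)] Which symmetric $R$-spaces have a characterizing set?
\item[(Q2)] On $\Gr$, how large and how small can a characterizing set containing $\cE$ be?
\end{description}

We answer (Q1) completely: a characterizing set exists if and only if the restricted root system of the associated noncompact Lie algebra is simply laced. Thus the theorem of Kurihara--Okuda extends to real and quaternionic Grassmannians, $SO(r)$, $SO(2r)/U(r)$, even-dimensional quadrics and both exceptional Hermitian symmetric spaces, among others. It fails, whatever indices are chosen, on $U(r)$, $Sp(r)$ and $Sp(r)/U(r)$ for $r\ge2$. The proof is uniform and uses no explicit zonal polynomials.

As for (Q2), we show that a great antipodal set of $\Gr$ is a $\{\mu\}$-design, $\mu\neq0$, if and only if
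\[
|\mu|<2\len(\mu),\qquad\text{or}\qquad n=2m\ \text{ and }\ |\mu|\text{ is odd}.
\]
Here $|\mu|$ is the sum and $\len(\mu)$ the number of the nonzero parts. This gives the largest characterizing set. In the other direction, for $m\ge2$ and $n\ge 6m$, the whole of $\cF$ can be replaced by the single index $(2^{m-1},1)$, and it cannot be omitted. For $n=2m\ge6$ no single index suffices. Whether one index suffices for $m\ge3$ and $2m<n<6m$ is left open.

Section~\ref{sec:pre} collects facts on antipodal sets, and Section~\ref{sec:main} states the results. Section~\ref{sec:zonal} provides the harmonic functions needed for the proofs, which occupy Section~\ref{sec:proof}. Appendix~\ref{sec:app} contains the examples that limit the reduction of $\cF$.

\section{Preliminaries on antipodal sets}\label{sec:pre}

\subsection{Notation for symmetric $R$-spaces}

Let $\fg=\fk\oplus\fp$ be a Cartan decomposition, with involution $\theta$, of a real semisimple Lie algebra without compact ideals. Let $G\supset K$ be the analytic subgroups for $\fg\supset\fk$ in the simply connected group with Lie algebra $\fg_\C$. Fix an invariant form $\langle\ ,\ \rangle$ on $\fg$ that is a positive multiple of the Killing form on each simple ideal, and put $\|Y\|^2=-\langle Y,\theta Y\rangle$.

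Suppose that $\xi\in\fp$ satisfies $(\ad\xi)^3=\ad\xi$ and has a nonzero component in every simple ideal. The orbit
\[
\Omega=\mathrm{Ad}(K)\xi\subset\fp
\]
is a compact symmetric space. The spaces obtained in this way are the \emph{symmetric $R$-spaces}.

Take a maximal abelian subspace $\fa\ni\xi$ of $\fp$ and identify it with its dual. Let $\Sigma\subset\fa$ be the restricted root system, $W$ its Weyl group and $Q$ its root lattice. We choose the positive roots so that $\xi$ is dominant. Then $\langle\alpha,\xi\rangle\in\{0,\pm1\}$ for all $\alpha\in\Sigma$. The highest root of each component of $\Sigma$ therefore has a coefficient equal to $1$, so the component has type $A$, $B$, $C$, $D$, $E_6$ or $E_7$. We call $\Sigma$ \emph{simply laced} if it has no component of type $B_r$ or $C_r$ with $r\ge2$.

For simple $\fg$, the classification of Kobayashi--Nagano~\cite{KN} reads as follows. Here $Q_k$ is the complex quadric of dimension $k$. The table is not used in the proofs.
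\begin{center}\small
\begin{tabular}{c|l}
$\Sigma$ & $\Omega$\\ \hline
$A_r$ & Grassmannians over $\R$, $\C$, $\mathbb{H}$; spheres; the Cayley plane\\
$D_r$ & $SO(r)$, $SO(2r)/U(r)$, $(S^{r-1}\times S^{r-1})/\Z_2$, $Q_{2r-2}$\\
$E_6$ & $\mathcal{G}^{\mathbb{H}}_{2,4}/\Z_2$, $E_6/(U(1)\cdot Spin(10))$\\
$E_7$ & $(SU(8)/Sp(4))/\Z_2$, $E_7/(U(1)\cdot E_6)$\\ \hline
$B_r$, $r\ge2$ & $(S^{r-1}\times S^{q})/\Z_2$ with $q\ge r$, $Q_{2r-1}$\\
$C_r$, $r\ge2$ & $U(r)/O(r)$, $U(r)$, $U(2r)/Sp(r)$, $Sp(r)$, $Sp(r)/U(r)$,\\
 & and $U(1)\cdot E_6/F_4$ when $r=3$
\end{tabular}
\end{center}

\subsection{Antipodal sets on a symmetric $R$-space}

The geodesic symmetry at $x\in\Omega$ is the restriction $s_x$ of $\exp(\pi\sqrt{-1}\ad x)$. A subset is \emph{antipodal} if $s_x(y)=y$ for all its points $x,y$. Write $N=\sharp_2\Omega$ for the largest cardinality of such a set. An antipodal set with $N$ points is \emph{great}.

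\begin{fact}[\cite{Tak,San,TT}]\label{fact:anti}
For $x,y\in\Omega$, we have $s_x(y)=y$ if and only if $[x,y]=0$. The great antipodal sets are the $K$-translates of $S=\Omega\cap\fa=W\xi$.
\end{fact}

Note that $S$ spans $\fa$, since $W$ acts irreducibly on the span of each component of $\Sigma$.

\subsection{Antipodal sets on a complex Grassmannian}

Let $n\ge2m$, and let $P_a$ be the orthogonal projection onto $a\in\Gr$. The map $a\mapsto P_a-\frac mnI$ realizes $\Gr$ as a symmetric $R$-space with $\fg=\mathfrak{sl}(n,\C)$. Here $N=\binom nm$, and $S$ consists of the coordinate subspaces $a_I=\mathrm{span}\{e_i\mid i\in I\}$ with $|I|=m$.

Let $y(a,b)=(y_1,\dots,y_m)$ be the list of eigenvalues of $P_aP_b$ on $a$. They lie in $[0,1]$, and $P_a$ commutes with $P_b$ exactly when they all lie in $\{0,1\}$.

\section{Main results}\label{sec:main}

\subsection{Harmonic analysis and designs}

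Let $\nu$ be the $K$-invariant probability measure on $\Omega$. Since $\Omega$ is symmetric, $L^2(\Omega)$ is the orthogonal sum of pairwise inequivalent irreducible $K$-modules $H_\mu$, $\mu\in\cP$ \cite{Tak2}. For $\cT\subset\cP$ put $H_\cT=\bigoplus_{\mu\in\cT}H_\mu$. Every finite-dimensional invariant space of functions has this form.

\begin{defn}[cf.~\cite{KO}]
A nonempty finite set $X\subset\Omega$ is a \emph{$\cT$-design} if
\[
\frac1{|X|}\sum_{x\in X}f(x)=\int_\Omega f\,d\nu\qquad\text{for all }f\in H_\cT.
\]
\end{defn}

If one great antipodal set is a $\cT$-design, then all of them are. For $\Gr$ we identify $\cP$ with the set of partitions $\mu=(\mu_1,\dots,\mu_m)$, where $H_\mu$ has highest weight $(\mu_1,\dots,\mu_m,0,\dots,0,-\mu_m,\dots,-\mu_1)$.

\subsection{The index sets $\cE$ and $\cF$}\label{sub:EF}

Assume in this subsection that $\Sigma$ is simply laced. Rescale $\langle\ ,\ \rangle$ on the simple ideals so that $\langle\alpha,\alpha\rangle=2$ for all roots. Then $\langle2\xi,\alpha\rangle/\langle\alpha,\alpha\rangle\in\{0,1\}$ for positive $\alpha$, and the Cartan--Helgason theorem applies. Let $N^\pm\subset G$ be the unipotent subgroups for the positive and the negative roots.

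\begin{fact}[{\cite[Ch.~V, Theorem 4.1 and its proof]{Hel}}]\label{fact:CH}
There is a finite-dimensional irreducible complex $G$-module $V$ with highest restricted weight $2\xi$ whose $K$-fixed vectors form a line $\C u$. The restricted weight space for $2\xi$ is a line fixed pointwise by $Z_K(\fa)N^+$, and $u$ has a nonzero component in it.
\end{fact}

Give $V$ a Hermitian inner product $(\ ,\ )$ for which the adjoint of $Y\in\fg$ is $-\theta Y$. The restricted weights of $V$ lie in the convex hull of $2W\xi$. Hence, for $x\in\Omega$, the largest eigenvalue of $x$ on $V$ is simple. Let $v_x$ be the component of $u$ in the corresponding eigenspace. Then $kv_x=v_{kx}$ for $k\in K$, and we can scale $u$ so that
\[
(v_x,v_x)=(u,v_x)=1\qquad(x\in\Omega).
\]
Put $f_w(x)=(w,v_x)$ for $w\in V$, and let $V_1$ be the complex span of $\{\eta u\mid\eta\in\fp\}$. We define disjoint finite sets $\cE,\cF\subset\cP$ by
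\[
H_\cE=\{f_w\mid w\in V\},\qquad
H_{\cE\cup\cF}=H_\cE+\mathrm{span}\{\langle\eta,\cdot\rangle f_w\mid\eta\in\fp,\ w\in V_1^\perp\}.
\]

\begin{example}\label{ex:Gr}
For $\Gr$ we have $V=\mathrm{End}(\wedge^m\C^n)$ and $u=I$. The vector $v_a$ is the orthogonal projection onto $\wedge^ma$, so that $(v_a,v_b)=\prod_iy_i(a,b)$. As a $K$-module, $V\simeq\bigoplus_{j=0}^mH_{(1^j)}$, with $V_1\simeq H_{(1)}$. By the product formula of \cite[\S4.4]{KO}, the only constituent of $H_{(1)}H_{(1^j)}$, $j\ge 1$, outside $H_\cE$ is $H_{(2,1^{j-1})}$. Thus $\cE$ and $\cF$ are the sets \eqref{eq:EF}.
\end{example}

\subsection{The classification}

\begin{thm}\label{thm:A}
A symmetric $R$-space $\Omega$ has a characterizing set if and only if $\Sigma$ is simply laced. More precisely:
\begin{enumerate}
\item If $\Sigma$ is simply laced, then every $\cE$-design has at least $\sharp_2\Omega$ points, and the smallest $\cE\cup\cF$-designs are exactly the great antipodal sets.
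\item Otherwise, there is a set of $\sharp_2\Omega$ points that is not antipodal, but is a $\cT$-design for every $\cT\subset\cP$ for which the great antipodal sets are $\cT$-designs.
\end{enumerate}
\end{thm}

By Example~\ref{ex:Gr}, part (1) for $\fg=\mathfrak{sl}(n,\C)$ is the theorem of \cite{KO}.

\subsection{Sharper results on complex Grassmannians}

Let $\cA$ be the set of all $\mu$ for which a great antipodal set of $\Gr$ is a $\{\mu\}$-design.

\begin{thm}\label{thm:B}
Let $n\ge2m$. A nonzero partition $\mu\in\cP$ lies in $\cA$ if and only if $|\mu|<2\len(\mu)$, or $n=2m$ and $|\mu|$ is odd.
\end{thm}

Every characterizing set lies in $\cA$, and every set between a characterizing set and $\cA$ is again characterizing. So $\cA$ is the largest one. For $n>2m$ it has $\sum_{\ell=1}^m\sum_{j=0}^{\ell-1}p(j)$ nonzero elements, where $p$ is the partition function, whereas $\cE\cup\cF$ has $2m-1$.

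\begin{thm}\label{thm:C}
Let $m\ge2$, $n\ge2m$ and $\kappa=(2^{m-1},1)$.
\begin{enumerate}
\item If $n\ge6m$, then the smallest $\cE\cup\{\kappa\}$-designs on $\Gr$ are exactly the great antipodal sets.
\item The set $\cE$ is not characterizing. If $n=2m\ge6$, then no set of the form $\cE\cup\{\mu\}$ is characterizing.
\end{enumerate}
\end{thm}

The first assertion of (2) was shown in \cite[Appendix B]{KO} for $(m,n)=(2,4)$.

\section{Zonal and harmonic functions}\label{sec:zonal}

\subsection{The vectors $v_x$}

We keep the assumptions of Section~\ref{sub:EF}.

\begin{lem}\label{lem:v}
Let $x,y\in\Omega$ and $\eta\in\fp$.
\begin{enumerate}
\item $(v_x,v_y)\ge0$.
\item The vectors $v_z$, $z\in S$, are orthonormal and have sum $u$. If $\eta\in\fa$, then $\eta v_z=2\langle\eta,z\rangle v_z$.
\item $(\eta u,v_x)=2\langle\eta,x\rangle$ and $(\eta^2u,v_x)=4\langle\eta,x\rangle^2+2\|[\eta,x]\|^2$.
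\item There is an operator $B$ on $\fp$, equal to a positive scalar on the part of $\fp$ in each simple ideal, such that $(\eta u,\eta'u)=4\langle B\eta,\eta'\rangle$ for all $\eta,\eta'\in\fp$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v=v_\xi$.

(1) The subgroup $Z_K(\fa)N^+$ fixes $v$, the group $\exp\fa$ multiplies it by positive numbers, and the adjoint of an element of $N^-$ lies in $N^+$. Hence $(gv,v)>0$ on the dense Bruhat cell $N^-Z_K(\fa)\exp(\fa)N^+$. In particular $(kv,v)\ge0$ for all $k\in K$.

(2) Let $\zeta\in\fa$ satisfy $\langle\zeta,Q\rangle\subset\Z$, and consider the operator $\exp(\pi\sqrt{-1}\zeta)$ on $V$. Conjugation by it multiplies $\fg_\alpha$ and $\fg_{-\alpha}$ by the same sign and fixes the centralizer of $\fa$. It therefore preserves $\fk$, and so the operator maps $u$ into $\C u$. Consequently each restricted weight $\lambda$ occurring in $u$ satisfies $\langle\lambda-2\xi,\zeta\rangle\in2\Z$ for all such $\zeta$. This means that $\lambda/2\in\xi+Q$.

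Since $\Sigma$ is simply laced, $\xi$ is a minuscule weight of $\Sigma$. So the only points of $\xi+Q$ in the convex hull of $W\xi$ are those of $W\xi$ \cite[Ch.~VIII, \S7.3]{Bou}. Thus $\lambda=2z$ with $z\in S$. The component of $u$ of weight $2z$ is $v_z$, which proves (2).

(3) We may assume $x=\xi$. Let $\fg=\fg^{-1}\oplus\fg^0\oplus\fg^1$ be the eigenspace decomposition for $\ad\xi$. By Fact~\ref{fact:CH}, $\fg^1v=0$, and $Yv=2\langle Y,\xi\rangle v$ for $Y\in\fg^0$. Also $u$ is orthogonal to $\fk V$. For $Y\in\fg^{-1}$ this gives
\[
(u,Yv)=(u,(Y+\theta Y)v)=0.
\]
Write $\eta=\eta_0+E+F$ with $\eta_0\in\fg^0$, $E\in\fg^1$ and $F=-\theta E$, and put $c=2\langle\eta,\xi\rangle$. Then $\eta v=cv+Fv$, so $(u,\eta v)=c$. Next,
\[
(u,\eta_0Fv)=(u,[\eta_0,F]v)+c(u,Fv)=0.
\]
Since $E-F\in\fk$, we obtain
\[
(u,\eta^2v)-c^2=(u,(E+F)Fv)=2(u,EFv)=4\langle[E,F],\xi\rangle=4\|E\|^2.
\]
Finally, $[\xi,\eta]=E-F$ has squared norm $2\|E\|^2$.

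(4) The form $(\eta u,\eta'u)$ is $K$-invariant. It is real and symmetric because $[\eta,\eta']u=0$. It is positive definite by (2), because $S$ spans $\fa$. The parts of $\fp$ in the simple ideals are inequivalent irreducible $K$-modules, and (4) follows.
\end{proof}

\subsection{A matrix description of $H_\mu$ on $\Gr$}

Let $\mu\ne0$ and $\ell=\len(\mu)$. Let $\rho_\mu$ be the irreducible polynomial representation of $GL(\ell,\C)$ with highest weight $(\mu_1,\dots,\mu_\ell)$, extended to all $\ell\times\ell$ matrices. It is homogeneous of degree $|\mu|$. It vanishes on singular matrices, since $\mu_\ell\ge1$. The next lemma restates the classical description of highest weight vectors by minors.

\begin{lem}\label{lem:matrix}
The space $H_\mu$ is spanned by the entries of the functions $a\mapsto\rho_\mu(LP_aR)$, where $L$ is an $\ell\times n$ matrix, $R$ is an $n\times\ell$ matrix and $LR=0$.
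\end{lem}

\begin{proof}
Put $\Delta(M)=\prod_{j=1}^\ell d_j(M)^{\mu_j-\mu_{j+1}}$, where $d_j$ is the $j$th leading principal minor and $\mu_{\ell+1}=0$. This is a matrix coefficient of $\rho_\mu$, so its left and right translates span all the entries of $\rho_\mu$.

Let $L_0$ have rows $e_n,\dots,e_{n-\ell+1}$, and let $R_0$ have columns $e_1,\dots,e_\ell$. Up to sign, the polynomial $P\mapsto\Delta(L_0PR_0)$ is a product of lower left corner minors. Under conjugation by $GL(n,\C)$ it is a highest weight vector of weight $(\mu_1,\dots,\mu_m,0,\dots,0,-\mu_m,\dots,-\mu_1)$. It does not vanish on $\Gr$, since $L_0P_aR_0=\frac12I$ when $a$ is spanned by the vectors $e_j+e_{n+1-j}$, $j\le m$. Hence the restrictions of its translates span $H_\mu$.

The pairs $(L_0g^{-1},gR_0)$ run through all pairs $(L,R)$ of rank $\ell$ with $LR=0$. This set is stable under $(L,R)\mapsto(g_1L,Rg_2)$ for $g_1,g_2\in GL(\ell,\C)$. Pairs of smaller rank give the zero function.
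\end{proof}

\subsection{The zonal polynomial for $(2^{m-1},1)$}

For $a\in\Gr$, the zonal function of $H_\mu$ at $a$ has the form $b\mapsto Z_\mu(y(a,b))$ with $Z_\mu$ a symmetric polynomial. Let $p_0,p_1,\dots$ be the monic orthogonal polynomials for the weight $\omega(x)=(1-x)^{n-2m}$ on $[0,1]$.

\begin{fact}[Berezin--Karpelevi\v{c}~\cite{BK}; see also \cite{JC}]\label{fact:BK}
The polynomial $Z_\mu$ is a nonzero multiple of
\[
\det\bigl(p_{\mu_j+m-j}(y_i)\bigr)_{i,j=1}^m\Big/\prod_{i<j}(y_i-y_j).
\]
\end{fact}

In particular, the $Z_{(1^j)}$ span the symmetric polynomials of degree at most one in each variable. A second basis of this space is
\[
\pi_s(y)=\sum_{|J|=s}\ \prod_{j\in J}(1-y_j)\prod_{j\notin J}y_j\qquad(0\le s\le m),
\]
where $J\subset\{1,\dots,m\}$. On $[0,1]^m$ the $\pi_s$ are nonnegative and have sum $1$. Only one of them is nonzero at $y$ if and only if $y\in\{0,1\}^m$.

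Put $h=n-m$ and $\tau=4m/(n-2m+4)$. For $0\le s,t\le m$ define
\begin{align*}
\gamma_{st}&=(h+2)\bigl((s-t)^2+s+t+2\bigr)-2(s+1)(t+1),\\
c_{st}&=\frac{\gamma_{st}\,(s+t-\tau)}{\binom hs\binom ht}.
\end{align*}

\begin{lem}\label{lem:Z}
All $\gamma_{st}$ are positive, and $Z_\kappa$ is a nonzero multiple of
\[
\Psi=\sum_{s,t=0}^m(-1)^{s+t}c_{st}\pi_s\pi_t.
\]
\end{lem}

\begin{proof}
We follow the usual proof of the dual Cauchy identity. Put
\[
q(x)=\prod_{i=1}^m(x-y_i)=\sum_{s=0}^m(-1)^{m-s}\pi_s\,x^s(1-x)^{m-s}.
\]
The determinant of $p_0,\dots,p_{m+1}$ at the points $x_1,x_2,y_1,\dots,y_m$ equals
\[
\pm(x_1-x_2)q(x_1)q(x_2)\prod_{i<j}(y_i-y_j).
\]
Expand it along the rows for $x_1$ and $x_2$, and integrate against $(p_2(x_1)-p_2(x_2))\omega(x_1)\omega(x_2)$. By orthogonality, only the minor in $y$ that omits $p_0$ and $p_2$ survives. This is the determinant for $\kappa$ in Fact~\ref{fact:BK}. The coefficient of $x$ in $p_2$ is $-4/(n-2m+4)$. Hence $Z_\kappa$ is a nonzero multiple of
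\[
\iint(x_1-x_2)^2\Bigl(x_1+x_2-\frac4{n-2m+4}\Bigr)q(x_1)q(x_2)\,\omega(x_1)\omega(x_2)\,dx_1dx_2.
\]

The weight $x^s(1-x)^{h-s}$ on $[0,1]$ has mass $1/\bigl((h+1)\binom hs\bigr)$. Its normalized moments are $(s+1)_j/(h+2)_j$, in rising factorials. Let $x_1,x_2$ be independent with the normalized weights for $s$ and $t$. Substituting these moments gives
\begin{gather*}
\mathbb{E}\,(x_1-x_2)^2=\frac{\gamma_{st}}{(h+2)^2(h+3)},\\
\mathbb{E}\,(x_1-x_2)^2(x_1+x_2)=\frac{s+t+4}{h+4}\;\mathbb{E}\,(x_1-x_2)^2.
\end{gather*}
Thus $\gamma_{st}>0$. The formula for $Z_\kappa$ follows from
\[
\frac{s+t+4}{h+4}-\frac4{n-2m+4}=\frac{s+t-\tau}{h+4}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:D}
If $n\ge6m$ and $1\le s<t\le m$, then
\[
D_{st}:=c_{ss}+c_{tt}-2(-1)^{s+t}c_{st}>0.
\]
\end{lem}

\begin{proof}
We have $h\ge5m$ and $\tau<1$, so $c_{ss}$, $c_{tt}$ and $c_{st}$ are positive. This settles the case $d:=t-s=1$. For $d\ge2$ it is enough to show $2c_{st}<c_{ss}$. In that case $m\ge3$ and $h+1-s\ge4m+3\ge15$. Therefore
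\begin{gather*}
\frac{\gamma_{st}}{\gamma_{ss}}=1+\frac{d(d+1)}{2(s+1)}+\frac{d(d-1)}{2(h+1-s)}\le1+\frac{d(d+1)}4+\frac{d(d-1)}{30},\\
\frac{s+t-\tau}{2s-\tau}<1+d,\qquad
\binom ht\Big/\binom hs=\prod_{j=s+1}^t\frac{h-j+1}j>4^d.
\end{gather*}
It follows that
\[
\frac{2c_{st}}{c_{ss}}<2(1+d)\Bigl(1+\frac{d(d+1)}4+\frac{d(d-1)}{30}\Bigr)4^{-d}.
\]
The right side equals $77/80$ at $d=2$. It does not increase with $d$, because the two factors in parentheses grow at each step by ratios of at most $4/3$ and $3$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:A} (1)}

The first proposition is a coordinate-free version of the linear programming argument of \cite{KO}. The kernel $(v_x,v_y)$ takes the place of $\prod_iy_i$.

\begin{prop}\label{prop:E}
Great antipodal sets are $\cE\cup\cF$-designs. Every $\cE$-design $X$ has $|X|\ge N$. A set $X$ of $N$ points is an $\cE$-design if and only if the vectors $v_x$, $x\in X$, are orthonormal, and in that case their sum is $u$.
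\end{prop}

\begin{proof}
Let $\eta\in\fp$, and let $\eta_\fa$ be its orthogonal projection to $\fa$. Lemma~\ref{lem:v} (2) gives
\[
\sum_{x\in S}v_x=u,\qquad\sum_{x\in S}2\langle\eta,x\rangle v_x=\eta_\fa u\in V_1.
\]
By equivariance, the sum of $f_w$ over any translate $kS$ is $(w,u)$, and the sum of $\langle\eta,\cdot\rangle f_w$ over $kS$ is $0$ when $w\in V_1^\perp$. Averaging over $k\in K$ shows that
\begin{equation}\label{eq:int}
\int f_w\,d\nu=\frac{(w,u)}N\quad(w\in V),\qquad
\int\langle\eta,\cdot\rangle f_w\,d\nu=0\quad(w\in V_1^\perp).
\end{equation}
This proves the first assertion. It also shows that $X$ is an $\cE$-design exactly when $\sum_{x\in X}v_x=\frac{|X|}Nu$.

For such an $X$ and $y\in X$, Lemma~\ref{lem:v} (1) yields
\[
\frac{|X|}N=\sum_{x\in X}(v_x,v_y)\ge1.
\]
If $|X|=N$, then the $v_x$ must be orthonormal. Conversely, $N$ orthonormal vectors $v_x$ satisfy $\|\sum_x v_x-u\|^2=N-2N+N=0$.
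\end{proof}

It remains to prove the following.

\begin{prop}
An $\cE\cup\cF$-design $X$ with $N$ points is antipodal.
\end{prop}

\begin{proof}
For $\eta\in\fp$ put
\[
w_\eta=\sum_{x\in X}2\langle\eta,x\rangle v_x,\qquad\eta^X=\sum_{x\in X}\langle\eta,x\rangle x.
\]
By \eqref{eq:int} and the design property, $w_\eta\in V_1$. By Lemma~\ref{lem:v} (3), $(w_\eta,\eta'u)=4\langle\eta^X,\eta'\rangle$ for every $\eta'\in\fp$. So Lemma~\ref{lem:v} (4) gives $w_\eta=(B^{-1}\eta^X)u$.

Fix $y\in X$ and put $\zeta=B^{-1}y$. The image of the map $\eta\mapsto\eta^X$ is the span of $X$, which contains $y$. Hence $\zeta u$ is a linear combination of the $v_x$, $x\in X$. These vectors are orthonormal and have sum $u$, so
\[
\sum_{x\in X}|(\zeta u,v_x)|^2=\|\zeta u\|^2=(\zeta^2u,u)=\sum_{x\in X}(\zeta^2u,v_x).
\]
By Lemma~\ref{lem:v} (3), the right side exceeds the left side by $2\sum_{x\in X}\|[\zeta,x]\|^2$. Thus $[\zeta,x]=0$ for all $x\in X$. Since $B$ is a nonzero scalar on each simple ideal, also $[y,x]=0$. Fact~\ref{fact:anti} shows that $X$ is antipodal.
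\end{proof}

\subsection{Proof of Theorem~\ref{thm:A} (2)}

Let $\alpha_1,\alpha_2$ be simple roots joined by a double edge. Choose $E_i\in\fg_{\alpha_i}$ so that $[E_i,-\theta E_i]$ is the coroot of $\alpha_i$. Neither $\alpha_1-\alpha_2$ nor any of its $W$-conjugates is a root. Hence $E_1,E_2,-\theta E_1,-\theta E_2$ satisfy the Serre relations of type $B_2$. They generate a $\theta$-stable subalgebra $\fg'\simeq\mathfrak{so}(2,3)$, as in the construction of split subgroups by Borel--Tits~\cite{BT}.

Identify $\fg'\cap\fp$ with $\R^2\otimes\R^3$. The analytic subgroup $K'\subset K$ for $\fg'\cap\fk$ acts on it through $SO(2)\times SO(3)$. For suitable orthonormal bases $e_1,e_2$ and $f_1,f_2,f_3$, the span $\fa'$ of $\alpha_1,\alpha_2$ consists of the elements
\[
s\,e_1\otimes f_1+t\,e_2\otimes f_2.
\]
The roots of $\fg'$ take the values $\pm s$, $\pm t$, $\pm s\pm t$ on this element. The orthogonal complement $\fa''$ of $\fa'$ in $\fa$ commutes with $\fg'$.

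All roots take values in $\{0,\pm1\}$ on $S$. So the $\fa'$-component of a point of $S$ is either $0$ or one of the four vectors $\pm e_1\otimes f_1$, $\pm e_2\otimes f_2$. The Weyl group of $\fg'$ preserves $S$, permutes these four vectors transitively and fixes $\fa''$. There are therefore finite sets $S_0,S_1\subset\fa''$ such that $S=S(f_1,f_2)$, where for unit vectors $f,f'\in\R^3$ we put
\[
S(f,f')=S_0\sqcup\bigl(\{\pm e_1\otimes f,\ \pm e_2\otimes f'\}+S_1\bigr).
\]
The set $S_1$ is nonempty because $S$ spans $\fa$.

Each point of $S(f,f')$ is a $K'$-translate of a point of $S$. Hence $S(f,f')$ is a subset of $\Omega$ with $N$ points. If $f\perp f'$, then the whole set is a $K'$-translate of $S$, so it is a great antipodal set. For $X=S(f_1,f_1)$ we have an identity of indicator functions:
\[
\mathbf{1}_X=\mathbf{1}_{S(f_1,f_2)}-\mathbf{1}_{S(f_3,f_2)}+\mathbf{1}_{S(f_3,f_1)}.
\]
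Thus $X$ is a $\cT$-design whenever the great antipodal sets are. But $X$ is not antipodal, because for $z\in S_1$ we have
\[
[e_1\otimes f_1+z,\ e_2\otimes f_1+z]=[e_1\otimes f_1,\ e_2\otimes f_1]\ne0.
\]
So no $\cT$ is characterizing, and Theorem~\ref{thm:A} is proved.\qed

\subsection{Proof of Theorem~\ref{thm:B}}

Put $\ell=\len(\mu)$ and $d=|\mu|$. In Lemma~\ref{lem:matrix}, let $M_i$ be the product of the $i$th column of $L$ and the $i$th row of $R$. Then $LP_{a_I}R=M_I:=\sum_{i\in I}M_i$. The tuples $(M_1,\dots,M_n)$ arising in this way are all tuples of $\ell\times\ell$ matrices of rank at most one with sum zero. Hence $\mu\in\cA$ if and only if
\[
T:=\sum_{|I|=m}\rho_\mu(M_I)
\]
vanishes for every such tuple.

\medskip\noindent\emph{Case 1: $n=2m$ and $d$ is odd.}
Since $M_{I^c}=-M_I$, the terms of $T$ cancel in pairs.

\medskip\noindent\emph{Case 2: $d<2\ell$.}
Let $\tilde\rho$ be the symmetric $d$-linear polarization of $\rho_\mu$. Then
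\[
T=\sum_{i_1,\dots,i_d}\#\{I\mid |I|=m,\ i_1,\dots,i_d\in I\}\;\tilde\rho(M_{i_1},\dots,M_{i_d}).
\]
The coefficient depends only on which of the indices are equal. By M\"obius inversion on the set partitions $\sigma$ of $\{1,\dots,d\}$, $T$ is a linear combination of the sums
\[
T_\sigma=\sum_{i\text{ constant on the blocks of }\sigma}\tilde\rho(M_{i_1},\dots,M_{i_d}).
\]
If $\sigma$ has a block of size one, then $T_\sigma=0$ because $\sum_iM_i=0$. Otherwise $\sigma$ has $r\le d/2<\ell$ blocks. Each term of $T_\sigma$ is then a multiple of a coefficient of a polynomial $\rho_\mu(t_1M_{j_1}+\dots+t_rM_{j_r})$ in $t_1,\dots,t_r$. This polynomial is zero, since its argument has rank less than $\ell$. Hence $T=0$.

\medskip\noindent\emph{Case 3: $d\ge2\ell$, and $n>2m$ if $d$ is odd.}
We construct a tuple with $T\ne0$. Let $\beta\in\Z^\ell$ have sum $d$ and entries differing by at most one. It is dominated by $\mu$, so it is a weight of $\rho_\mu$. Its entries are at least $2$, and its odd entries, if any, have a common value $k\ge3$.

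Divide $\{1,\dots,\ell\}$ into blocks. Each position of an even entry forms a block. The positions of odd entries are grouped in pairs, and one is left over as a block of its own exactly when $d$ is odd. Restrict $\rho_\mu$ to the corresponding block diagonal subgroup, and choose an irreducible summand $\bigotimes_b\rho_b$ in which $\beta$ is a weight. Each $\rho_b$ vanishes on singular matrices. On a block of size two, $\rho_b=\det^{k-i}\otimes\mathrm{Sym}^{2i}$ for some $0\le i<k$.

For each block $b$ we choose a list of rank one matrices supported on $b$ and having sum zero. Let $T_{b,j}$ be the sum of the values of $\rho_b$ at the sums of the $j$-element sublists.
\begin{itemize}
\item For an even entry, take $(1,-1)$. Then $T_{b,1}=2$.
\item For a pair with $i>0$, take the matrix units $\pm E_{11},\pm E_{22}$. Then $T_{b,2}=\sum\rho_b(\mathrm{diag}(\pm1,\pm1))$. It acts as $4$ on the weight $(k+1,k-1)$, so it is nonzero.
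\item For a pair with $i=0$, take
\[
\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}-2&1\\-2&1\end{pmatrix},\quad
\begin{pmatrix}1&-1\\2&-2\end{pmatrix}.
\]
The six pairwise sums have determinants $1,1,1,1,-2,-2$, so $T_{b,2}=2(2-2^k)\ne0$.
\item For the leftover odd entry, take $(1,1,-2)$. Then $T_{b,1}=-T_{b,2}=2-2^k\ne0$.
\end{itemize}
All other $T_{b,j}$ vanish, because the sums involved are singular.

The lists contain $2\ell$ matrices in all if $d$ is even, and $2\ell+1$ if $d$ is odd. In both cases this number is at most $n$. Complete them to an $n$-tuple with zero matrices. On the chosen summand, $T$ acts as $C\bigotimes_bT_{b,|b|}$, where
\[
C=\begin{cases}
\binom{n-2\ell}{m-\ell}&(d\text{ even}),\\[4pt]
\binom{n-2\ell-1}{m-\ell}-\binom{n-2\ell-1}{m-\ell-1}&(d\text{ odd}).
\end{cases}
\]
In the odd case $n-2\ell-1\ge2(m-\ell)$. So $C>0$ in both cases, and $T\ne0$.\qed

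\subsection{Proof of Theorem~\ref{thm:C} (1)}

Since $|\kappa|=2m-1$ and $\len(\kappa)=m$, Theorem~\ref{thm:B} and Proposition~\ref{prop:E} show that great antipodal sets are $\cE\cup\{\kappa\}$-designs of the smallest cardinality. Let $X$ be any such design with $N$ points, and fix $a\in X$. Using $\sum_s\pi_s=1$, we can write
\[
\Phi:=\sum_{s=0}^mc_{ss}\pi_s-\Psi=\sum_{0\le s<t\le m}D_{st}\,\pi_s\pi_t,
\]
where $D_{st}$ is defined for all $s<t$ by the formula in Lemma~\ref{lem:D}.

By Fact~\ref{fact:BK} and Lemma~\ref{lem:Z}, the function $b\mapsto\Phi(y(a,b))$ lies in $H_{\cE\cup\{\kappa\}}$. It vanishes on a great antipodal set through $a$, because $\Phi=0$ on $\{0,1\}^m$. Its integral is therefore zero, and hence
\[
\sum_{b\in X\setminus\{a\}}\Phi(y(a,b))=0.
\]
For $b\in X\setminus\{a\}$, Proposition~\ref{prop:E} gives $\pi_0(y(a,b))=(v_a,v_b)=0$. So only the terms with $s\ge1$ remain, and their coefficients are positive by Lemma~\ref{lem:D}. It follows that only one of the numbers $\pi_s(y(a,b))$ is nonzero, that is, $y(a,b)\in\{0,1\}^m$. Thus $X$ is antipodal.\qed

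\appendix
\section{Smallest $\cE$-designs that are not antipodal}\label{sec:app}

We prove Theorem~\ref{thm:C} (2) by extending the example in \cite[Appendix B]{KO}. Put $e_\pm=(e_1\pm e_2)/\sqrt2$. Let $\cD$ be a family of $(m-1)$-subsets of $\{3,\dots,n\}$. Form $X_\cD$ from $S$ by replacing, for each $J\in\cD$, the two points $a_J\oplus\C e_1$ and $a_J\oplus\C e_2$ with $a_J\oplus\C e_+$ and $a_J\oplus\C e_-$.

The lines $\wedge^ma$, $a\in X_\cD$, are pairwise orthogonal. By Proposition~\ref{prop:E}, $X_\cD$ is an $\cE$-design with $N$ points. The empty family gives $S$, and the full family gives another great antipodal set $S'$. For any other family $X_\cD$ is not antipodal, because the projections onto $\C e_1$ and $\C e_+$ do not commute. Such families exist for $m\ge2$, so $\cE$ is not characterizing.

Now let $n=2m\ge6$. If $\mu\notin\cA$, then $\cE\cup\{\mu\}$ is not characterizing, and $\mu=0$ has just been treated. So let $0\ne\mu\in\cA$. Since $LP_{a^\perp}R=-LP_aR$, Lemma~\ref{lem:matrix} gives
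\[
f(a^\perp)=(-1)^{|\mu|}f(a)\qquad(f\in H_\mu).
\]
Write $J^*=\{3,\dots,n\}\setminus J$ and $\cD^*=\{J^*\mid J\in\cD\}$. The map $a\mapsto a^\perp$ carries $X_\cD$ onto $X_{\cD^*}$.

If $|\mu|$ is odd, take $\cD=\{J,J^*\}$ for one $J$. This is not the full family, since $\binom{2m-2}{m-1}\ge6$. The set $X_\cD$ is stable under $a\mapsto a^\perp$, so every $f\in H_\mu$ sums to zero on it.

If $|\mu|$ is even, take $\cD=\{J\mid3\in J\}$. Then $\mathbf{1}_{X_\cD}+\mathbf{1}_{X_{\cD^*}}=\mathbf{1}_S+\mathbf{1}_{S'}$, and for $f\in H_\mu$ we get
\[
2\sum_{a\in X_\cD}f(a)=\sum_{a\in S}f(a)+\sum_{a\in S'}f(a)=0.
\]

In either case $X_\cD$ is an $\cE\cup\{\mu\}$-design with $N$ points that is not antipodal.\qed

\end{document}
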